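\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ran{\operatorname{ran}}
\def\spn{\operatorname{span}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Long Time Dynamics of Nonlocal and Random Dispersal Equations:\\ Equivalence on Fixed Habitats and Chaos on Long Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We ask whether a time periodic nonlocal dispersal equation with small dispersal distance has the same long time dynamics as the reaction diffusion equation it approximates. First, on a fixed habitat of any dimension, we show that the period maps converge in $C^1$ and that the attractors are topologically conjugate whenever the limit is Morse--Smale. Second, on a fixed interval and with no genericity assumption, we show that bounded solutions converge to periodic solutions and that stable and unstable manifolds are transversal. Third, we show that the agreement is not uniform in the habitat. For every dispersal distance and every $\epsilon>0$, the scalar nonlocal equation on a long interval has a horseshoe for some reaction with Lipschitz constant at most $\epsilon$. For some smooth reaction with the same bound it has stable subharmonic solutions of any finitely many prescribed periods. With random dispersal and the same reactions, every solution converges to a periodic one.

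\section{Introduction}

A population that moves in a habitat $D$ by small random steps is modeled by the random dispersal equation
\begin{equation}\label{loc}
\p_tu=\Delta u+F(t,x,u),\qquad x\in D .
\end{equation}
One that moves by jumps is modeled by the nonlocal dispersal equation
\begin{equation}\label{non}
\p_tu=L_\delta u+F(t,x,u),\quad x\in\bar D,\qquad
L_\delta u(x)=\nu_\delta\Big[\int_Dk_\delta(y-x)u(y)\,dy-m_\delta(x)u(x)\Big].
\end{equation}
Here $\delta>0$ is the dispersal distance, $k_\delta(z)=\delta^{-N}k_0(z/\delta)$, and $\nu_\delta=\delta^{-2}\big(\frac12\int k_0(z)z_N^2\,dz\big)^{-1}$. We consider three boundary conditions.
\begin{itemize}
\item Dirichlet: $D$ is bounded, $u=0$ on $\p D$ in \eqref{loc}, and $m_\delta=1$.
\item Neumann: $D$ is bounded, $\p u/\p{\bf n}=0$ on $\p D$ in \eqref{loc}, and $m_\delta(x)=\int_Dk_\delta(y-x)\,dy$.
\item Periodic: $D=\R^N$, both $u$ and $F$ have given periods in $x_1,\dots,x_N$, and $m_\delta=1$.
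\end{itemize}
The phase space $X$ consists of the continuous functions on $\bar D$, periodic in the third case, with the maximum norm $\|\cdot\|$. Solutions of \eqref{loc} are mild solutions. Throughout we assume the following.

\medskip
\noindent{\bf (H0)} {\it $D$ is a bounded $C^{2+\alpha}$ domain or $D=\R^N$. The kernel $k_0$ is smooth, nonnegative, radial and supported in the unit ball, and $\int k_0=1$.}

\smallskip
\noindent{\bf (H1)} {\it $F$ is continuous, $T$-periodic in $t$, and locally Lipschitz in $u$, uniformly in $(t,x)$.}
\medskip

A scalar $F$ is \emph{dissipative} if $uF(t,x,u)<0$ for all $(t,x)$ once $|u|$ is large. We write $\Pi_0$ and $\Pi_\delta$ for the period maps $u(0)\mapsto u(T)$ of \eqref{loc} and \eqref{non}.

Cort\'azar, Elgueta, Rossi and Wolanski \cite{CER,CERW} proved for $F=0$ that solutions of \eqref{non} converge to those of \eqref{loc} as $\delta\to0$. Shen and Xie \cite{SX} raised the general question of whether the two equations have similar dynamics for small $\delta$. They proved the convergence of smooth solutions on bounded time intervals, of principal eigenvalues, and of the positive periodic solution of a KPP equation. Related limits are studied in \cite{AH,BCV,SV}. These results do not describe the long time behavior when there are several competing states. Two tools available for \eqref{loc} are missing for \eqref{non}: the flow is not smoothing, and in one dimension the number of sign changes of a linear solution can increase. For autonomous equations, convergence to equilibrium is known under additional assumptions such as analyticity or a small dispersal rate \cite{FIP,Hu,HG}. The energy used in such problems is lost under periodic forcing.

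The aim of this paper is to answer the question of Shen and Xie at the level of global dynamics. The answer is positive on each fixed habitat. It is negative if one asks for uniformity in the habitat, even when the reaction is arbitrarily slow compared with the jump rate.

We begin with attractors. Here $u$ may be a vector, each component having its own positive constant in front of $\Delta$ and $L_\delta$. Call a bounded open set $B\subset X$ \emph{trapping} if the solutions of \eqref{loc} starting in $B$ exist and are uniformly bounded on $[0,T]$, and $\overline{\Pi_0(B)}\subset B$. For a dissipative scalar $F$, every large ball is trapping. Let $\mathcal A_\delta$ be the union of the two-sided orbits of $\Pi_\delta$ in $B$. The map $\Pi_\delta$ is \emph{Morse--Smale} if its nonwandering set in $\mathcal A_\delta$ consists of finitely many hyperbolic periodic points whose unstable manifolds are finite dimensional and transversal to the local stable manifolds.

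\medskip
\noindent{\bf Theorem A.} {\it Suppose that $F_u$ exists and is continuous, and let $B$ be trapping. For each of the three boundary conditions and all small $\delta$, the following hold.
\begin{enumerate}
\item $\Pi_\delta$ maps $B$ into $B$, and $\sup_{u\in B}\big(\|\Pi_\delta u-\Pi_0u\|+\|D\Pi_\delta(u)-D\Pi_0(u)\|\big)\to0$ as $\delta\to0$.
\item $\mathcal A_\delta$ is compact and attracts $B$, and $\sup_{u\in\mathcal A_\delta}\operatorname{dist}(u,\mathcal A_0)\to0$ as $\delta\to0$.
\item If $\Pi_0$ is Morse--Smale, then so is $\Pi_\delta$, and there is a homeomorphism $h_\delta:\mathcal A_0\to\mathcal A_\delta$ with $h_\delta\circ\Pi_0=\Pi_\delta\circ h_\delta$.
\end{enumerate}}

The new ingredient is the convergence of the linear semigroups in the operator norm of $X$. Part (3) then follows from Oliva's stability theorem \cite{HMO}. Its hypothesis is generic for autonomous scalar Dirichlet problems in every dimension \cite{BP}. The use of a measure of noncompactness in (2) has a precedent in \cite{FZ}.

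We turn to scalar equations on an interval. There, bounded solutions of \eqref{loc} converge to $T$-periodic solutions \cite{BPS,CM}, and transversality is automatic \cite{CCH}. The proofs count sign changes. We show that the conclusions remain true for \eqref{non}. A $T$-periodic solution $p$ is \emph{hyperbolic} if $D\Pi_\delta(p(0))$ has no spectrum on the unit circle, and then $i(p)$ denotes its unstable dimension.

\medskip
\noindent{\bf Theorem B.} {\it Let $D=(0,l)$ with the Dirichlet or Neumann condition, and let $M>0$. There is $\delta_0=\delta_0(k_0,l,M)>0$ such that the following hold for $0<\delta<\delta_0$, for every $T$, and for every scalar $F$ with Lipschitz constant at most $M$ in $u$.
\begin{enumerate}
\item Every solution of \eqref{non} that is bounded for $t\ge0$ converges uniformly to a $T$-periodic solution as $t\to\infty$. The corresponding statement holds for $t\to-\infty$.
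\item Suppose that $F_u$ exists and is continuous. Let $u$ be a solution that is not $T$-periodic and converges to hyperbolic $T$-periodic solutions $p^\pm$ as $t\to\pm\infty$. Then $i(p^-)>i(p^+)$, and the unstable manifold of $p^-$ is transversal to the stable manifold of $p^+$ at $u(0)$.
\end{enumerate}}

No hyperbolicity is needed in (1). For smooth dissipative $F$, the map $\Pi_0$ is Morse--Smale as soon as its fixed points are hyperbolic \cite{CCH}, so in that case Theorem A also gives conjugate attractors. The idea that consequences of the zero number survive $C^1$ perturbations is due to Tere\v s\v c\'ak \cite{Te}. See \cite{WY,Zh} for developments, in which small nonlocal terms are added to a parabolic equation. In \eqref{non} the Laplacian itself is replaced by a bounded operator.

Finally we ask how small $\delta$ must be. The ratio of the reaction rate to the jump rate is of order $\delta^2M$, and one might expect smallness of this ratio to suffice. Our main result shows that it does not, for any kernel. Let $\sigma$ denote the shift on $\Sigma=\{0,1\}^\Z$.

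\medskip
\noindent{\bf Theorem C.} {\it Let $N=1$, $\delta>0$ and $\epsilon>0$. There are $T>0$ and $l_0>0$ such that the following hold on every interval of length at least $l_0$, with the Dirichlet or Neumann condition.
\begin{enumerate}
\item There is a dissipative scalar $F$ satisfying (H1), with Lipschitz constant at most $\epsilon$ in $u$, such that $\Pi_\delta$ has a compact invariant set on which it is topologically conjugate to $\sigma$.
\item For every $q$ there is a dissipative, $T$-periodic, scalar $F\in C^\infty$ with $|F_u|\le\epsilon$ such that $\Pi_\delta$ has exponentially stable periodic points of each minimal period $1,\dots,q$.
\end{enumerate}
For these reactions, every solution of \eqref{loc} converges to a $T$-periodic solution.}
\medskip

Now fix an interval. Let $M_*(\delta)$ be the supremum of those $M$ for which statement (1) of Theorem B holds for all $T$ and all $F$ with Lipschitz constant at most $M$. Theorem B, together with Theorem C rescaled by $(t,x)\mapsto(t/\delta^2,x/\delta)$, gives the following.

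\begin{corollary}
As $\delta\to0$, $M_*(\delta)\to\infty$ and $\delta^2M_*(\delta)\to0$.
\end{corollary}

Stable subharmonic solutions of scalar reaction diffusion equations were known in dimensions two and higher \cite{DH,Ta}. Complicated dynamics in one dimension was known for equations with nonlocal reaction terms \cite{FP}. In Theorem C the habitat is an interval, the reaction is local and arbitrarily weak, and the comparison principle holds. We do not determine the exact order of $M_*(\delta)$, and we do not know whether the horseshoe can be produced by a smooth $F$.

Section 2 compares the two semigroups and proves Theorem A. Section 3 constructs Floquet solutions for nonlocal dispersal and proves Theorem B. Section 4 constructs solutions that keep creating sign changes and proves Theorem C.

\section{Approximation of Attractors of Random Dispersal Equations by Nonlocal Dispersal Equations}

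In this section we upgrade the convergence of individual linear solutions to convergence in operator norm, and then deduce Theorem A.

\subsection{Convergence of the linear semigroups}

Let $S_\delta(t)=e^{tL_\delta}$, and let $S_0(t)$ be given by the heat kernel with the corresponding boundary condition. All these operators are positive contractions on $X$. We use the following case of \cite[Theorem A]{SX}, which goes back to \cite{CER,CERW}: if $D$ is bounded, $u\in C_c^\infty(D)$ and $t_1>0$, then
\begin{equation}\label{strong}
\sup_{0\le t\le t_1}\|S_\delta(t)u-S_0(t)u\|\to0\qquad\text{as }\delta\to0 .
\end{equation}
By contractivity, \eqref{strong} holds uniformly on compact subsets of $C_0(D)$, the closure of $C_c^\infty(D)$ in $X$.

\begin{proposition}\label{norm}
Let $\omega_\delta(t)=\|S_\delta(t)-S_0(t)\|_{\mathcal L(X)}$. Then $\omega_\delta\to0$ as $\delta\to0$, uniformly on every interval $[t_0,t_1]\subset(0,\infty)$.
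\end{proposition}

\begin{proof}
\emph{Step 1: the whole space.} On $\R^N$ the semigroups are convolutions with probability measures $\mu_{\delta,t}$, where $\mu_{0,t}$ is Gaussian. We claim that $\mu_{\delta,t}\to\mu_{0,t}$ in total variation, uniformly for $t\ge t_0$. Since $\mu_{\delta,t}$ is a dilate of $\mu_{\delta/\sqrt t,1}$, we may take $t=1$. Write $\nu=\nu_\delta$. Apart from an atom of mass $e^{-\nu}$, the measure $\mu_{\delta,1}$ has a density with Fourier transform $e^{-\nu}(e^{\nu\hat k_0(\delta\xi)}-1)$, which tends to $e^{-|\xi|^2}$ pointwise. For $|\delta\xi|\le1$ its modulus is at most $e^{-c|\xi|^2}+e^{-\nu}$. For $|\delta\xi|\ge1$ it is at most $\nu e^{-c\nu}|\hat k_0(\delta\xi)|$, and $\hat k_0\in L^1$. So the transforms converge in $L^1$ and the densities converge uniformly. Scheff\'e's lemma gives the claim, and with it the periodic case.

\emph{Step 2: data near the boundary.} Let $D$ be bounded. Take $\varphi\in C_c^\infty(D)$ with $0\le\varphi\le1$, and let $\tau$ be the measure of $\{x\in D:\varphi(x)\ne1\}$. Let $\|f\|\le1$ and $t\in[t_0,t_1]$. We have $S_0(t)(1-\varphi)\le C\tau$, because the heat kernel is bounded for $t\ge t_0$. Also
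\[
|S_\delta(t)((1-\varphi)f)|\le S_\delta(t)(1-\varphi)\le C\tau+o(1)\qquad\text{as }\delta\to0 .
\]
In the Dirichlet case this follows by comparison with the whole space and Step 1. In the Neumann case it follows from $S_\delta(t)1=1$ and \eqref{strong}.

\emph{Step 3: data in the interior.} Put $g=\varphi f$ and $Q=\operatorname{supp}\varphi$. Choose $\psi\in C_c^\infty(D)$ with $0\le\psi\le1$ and $\psi=1$ on $Q$. Let $L_0=\Delta$ and $0\le\delta<\operatorname{dist}(Q,\p D)/2$. Then $\|L_\delta\varphi\|\le C_\varphi$, so $|S_\delta(s)g|\le S_\delta(s)\varphi\le\varphi+C_\varphi s$. The same bound holds for $\mu_{\delta,s}*g$. Thus both functions are at most $C_\varphi s$ in modulus outside $Q$. Near $Q$ they solve the same equation with the same initial value. The maximum principle therefore gives
\[
\|S_\delta(s)g-\psi\,(\mu_{\delta,s}*g)\|\le2C_\varphi s .
\]
Fix $0<s<t_0$ and put $h=\psi\,(\mu_{0,s}*g)$. As $f$ varies, $h$ stays in a compact subset of $C_0(D)$. By Step 1 and \eqref{strong},
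\[
\|S_\delta(t)g-S_0(t)g\|\le4C_\varphi s+o(1)+\|(S_\delta(t-s)-S_0(t-s))h\|=4C_\varphi s+o(1),
\]
uniformly in $f$ and $t$. Combine this with Step 2, and let $\delta\to0$, then $s\to0$, then $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem A}

We use Oliva's theorem \cite[Chapter 6]{HMO} in the following form. Let $\mathcal K$ be a family of $C^1$ maps of $B$ into $B$ with bounded derivatives, in the topology of uniform $C^1$ convergence. Suppose that the maximal invariant set $\mathcal A(f)$ is compact and upper semicontinuous in $f\in\mathcal K$. Suppose also that $f$ is injective on $\mathcal A(f)$ and that $Df(u)$ is injective for $u\in\mathcal A(f)$. Then every Morse--Smale $f\in\mathcal K$ has a neighborhood consisting of Morse--Smale maps $g$ for which $g|_{\mathcal A(g)}$ is conjugate to $f|_{\mathcal A(f)}$.

\begin{proof}[Proof of Theorem A]
For systems, apply Proposition \ref{norm} to each component. Let $R$ bound the solutions of \eqref{loc} on $[0,T]$ that start in $B$. Cut off $F$ outside $|u|\le R+1$, so that $F$ and $F_u$ are bounded and uniformly continuous. Let $u_\delta$ and $u_0$ be the solutions with a common initial value of norm at most $R$. The variation of constants formula and Gronwall's inequality give
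\begin{equation}\label{gron}
\|u_\delta(t)-u_0(t)\|\le C\Big(\omega_\delta(t)+\int_0^T\omega_\delta\Big),\qquad0<t\le T .
\end{equation}
The integral tends to zero, since $\omega_\delta\le2$. The derivatives with respect to the initial value satisfy the same estimate with the extra term $C\int_0^T\|F_u(s,\cdot,u_\delta)-F_u(s,\cdot,u_0)\|\,ds$. By \eqref{gron} and dominated convergence, this term tends to zero uniformly in the initial value. So $\Pi_\delta\to\Pi_0$ in $C^1$ on the ball of radius $R$.

For initial values in $B$ and small $\delta$ the cutoff has no effect. Indeed, $\|u_\delta(t)\|\le R+t\sup|F|$ controls small times, and \eqref{gron} controls the remaining ones. Since $\overline{\Pi_0(B)}$ is a compact subset of $B$, we have $\overline{\Pi_\delta(B)}\subset B$ for small $\delta$. This proves (1).

For small $\delta$, the map $\Pi_\delta$ is the sum of the compact map $\Pi_0$ and a map with Lipschitz constant at most $1/2$. It therefore reduces the Kuratowski measure of noncompactness by at least one half. Hence $\bigcap_n\overline{\Pi_\delta^nB}$ is compact and invariant, attracts $B$, and equals $\mathcal A_\delta$. Given $\delta'\ge0$ and $\eta>0$, choose $n$ such that $\Pi_{\delta'}^nB$ lies within $\eta$ of $\mathcal A_{\delta'}$. If $\Pi_\delta$ is uniformly close to $\Pi_{\delta'}$, then $\mathcal A_\delta\subset\Pi_\delta^nB$ lies within $2\eta$ of $\mathcal A_{\delta'}$. This gives (2), and upper semicontinuity on $\mathcal K=\{\Pi_\delta:0\le\delta<\delta_0\}$ for small $\delta_0$.

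For $\delta>0$, the map $\Pi_\delta$ and its derivatives are injective because \eqref{non} is an ordinary differential equation in $X$. For $\delta=0$ they are injective by parabolic backward uniqueness. Oliva's theorem now gives (3).
\end{proof}

\section{Convergence and Transversality on a Fixed Interval}

In this section $D=(0,l)$. We study the linear equation
\begin{equation}\label{lin}
\p_tw=L_\delta w+a(t,x)w,\qquad|a|\le M,
\end{equation}
where $L_0=\Delta$ and $a$ is a Borel function on $\R\times\bar D$, and then deduce Theorem B. Let $\Phi_\delta(t,s)$ be its evolution operators on the space $Y$ of bounded Borel functions with the supremum norm. When $a$ is continuous, $Y$ may be replaced by $X$ throughout. The operator $S_\delta(t)-S_0(t)$ is given by a kernel of finite measures, so its norm on $Y$ is again $\omega_\delta(t)$. As in \eqref{gron},
\begin{equation}\label{eta}
\eta(\delta):=\sup_{|a|\le M}\ \sup_{1\le t-s\le2}\|\Phi_\delta(t,s)-\Phi_0(t,s)\|\to0\qquad\text{as }\delta\to0 .
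\end{equation}

\subsection{Basic properties}

Let $z(w)$ be the number of sign changes of $w$ in $(0,l)$. It is lower semicontinuous. Among functions satisfying the boundary condition, it is locally constant in $C^1$ near any function whose zeros in $[0,l]$ are all simple. We use three classical facts.
\begin{itemize}
\item (Angenent \cite{An}.) Along a nontrivial solution of \eqref{lin} with $\delta=0$, the number $z(w(t))$ is finite after the initial time and nonincreasing. It drops strictly across every time at which $w=w_x=0$ at some point of $[0,l]$.
\item (Sturm.) Let $e_1,e_2,\dots$ be the eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1<\lambda_2<\cdots$. Then $z\le n-1$ on $\spn(e_1,\dots,e_n)$, and $z\ge n-1$ for nonzero continuous functions orthogonal to $e_1,\dots,e_{n-1}$.
\item (Roughness \cite[Section 7.6]{He}.) Suppose that a two-sided sequence of bounded operators has an exponential dichotomy. Then so does every sequence within a small distance $\eta$ of it, and the projections change by $O(\eta)$. The admissible $\eta$ and the new constants depend only on the old constants.
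\end{itemize}

The next result is essentially due to Chow, Lu and Mallet-Paret \cite{CLM}. We prove it in the uniform version that we need.

\begin{proposition}\label{floq}
There are $J\ge1$, $x_0\in D$ and $C,\beta,\gamma>0$, depending only on $l$, $M$ and the boundary condition, with the following property. For every $a$, equation \eqref{lin} with $\delta=0$ has nontrivial entire solutions $v_1,\dots,v_J$, invariant projections $P_n(t)$ and positive weights $R_n(t)$ such that, for $1\le n\le J$ and $t\ge s$:
\begin{enumerate}
\item $\|P_n(t)\|\le C$, and $P_n(t)-P_{n-1}(t)$ is a projection onto $\spn v_n(t)$, where $P_0=0$.
\item The operators $\Phi_0(t,s)R_n(s)/R_n(t)$ have an exponential dichotomy with constants $C,\gamma$ and unstable projections $P_n$.
\item $R_J(t)=e^{-\beta t}$, and $R_{n+1}(t)/R_n(t)\le CR_{n+1}(s)/R_n(s)$ for $n<J$.
\item $|v_n(t,x_0)|\ge\|v_n(t)\|/C$. If $t-s\le2$, then $\|v_n(t)\|/\|v_n(s)\|$ and $R_n(t)/R_n(s)$ lie in $[1/C,C]$.
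\end{enumerate}
\end{proposition}

\begin{proof}
Choose $J$ so that $g=(\lambda_{J+1}-\lambda_J)/2$ is large compared with $M$, and put $\beta=\lambda_J+g$. Roughness, applied to time steps of length $1/g$, gives a dichotomy for $e^{\beta(t-s)}\Phi_0(t,s)$ in $L^2$. Its constants are uniform in $a$, and its unstable space $V(t)$ has dimension $J$. By smoothing it is also a dichotomy in $Y$.

Let $P$ be the orthogonal projection onto $\spn(e_1,\dots,e_J)$. The energy identity shows that the cone $\|(I-P)w\|_2\le\|Pw\|_2$ is forward invariant, and that inside it $\|Pw\|_2$ decays at a rate at most $\lambda_J+2M<\beta$. So entire solutions that stay in the cone lie in $V(t)$.

Let $\mathcal W_n$ be the set of pairs $(a,v)$ where $v$ is such a solution, $\|v(0)\|=1$ and $z(v(t))=n-1$ for all $t$. The zeros of such a $v$ are always simple. By the growth bounds and parabolic estimates, every sequence in $\mathcal W_n$ has a subsequence along which $a$ converges weakly$^*$ and $v$ converges in $C_{\rm loc}(\R,C^1(\bar D))$. The limit is nontrivial and has simple zeros except at isolated times. It therefore again has $z\equiv n-1$, and $\mathcal W_n$ is compact.

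Every $a$ occurs in $\mathcal W_n$ for $n\le J$. To see this, choose a nonzero value in $\spn(e_1,\dots,e_n)$ at time $-\tau$ whose image at time $\tau$ is orthogonal to $e_1,\dots,e_{n-1}$. By Sturm's theorem, $z\equiv n-1$ on $[-\tau,\tau]$. Normalize at time $0$ and let $\tau\to\infty$ along a subsequence. Call the limit $v_n$. Compactness gives the assertions on $v_n$ in (4), with $x_0$ a fixed point close to $0$, because $v_n(t,0)\ne0$ in the Neumann case and $\p_xv_n(t,0)\ne0$ in the Dirichlet case.

For $n<J$ put
\[
\rho(t)=\sup\{r\ge0:\ z(v_n(t)+bv_{n+1}(t))\le n-1\text{ for all }|b|\le r\}.
\]
By compactness, $\rho(t)$ is uniformly comparable to $\|v_n(t)\|/\|v_{n+1}(t)\|$. We claim that $\rho(t+1)\ge(1+\kappa)\rho(t)$ for a uniform $\kappa>0$. If not, translate in time and pass to the limit along a sequence of counterexamples. We obtain solutions $w_j=v_n^j+b_jv_{n+1}^j$ with $z(w_j(1))\ge n$ that converge to a nontrivial solution $w$ with $z(w(0))\le n-1$. At some time in $(0,1)$, $w$ has only simple zeros and at most $n-1$ sign changes. The same then holds for $w_j$ with $j$ large, which is a contradiction. Hence, for some $\gamma>0$,
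\begin{equation}\label{sep}
\frac{\|v_{n+1}(t)\|}{\|v_n(t)\|}\le Ce^{-2\gamma(t-s)}\frac{\|v_{n+1}(s)\|}{\|v_n(s)\|},\qquad t\ge s .
\end{equation}

So $v_1,\dots,v_J$ are linearly independent. After normalization they are uniformly so, by compactness, and they span $V(t)$. Let $P_n$ project onto $\spn(v_1,\dots,v_n)$ along the other $v_i$ and the stable space of the dichotomy. Decrease $\gamma$ if necessary, and put $R_n(t)=e^{-\gamma t}\|v_n(t)\|$ for $n<J$. The remaining assertions follow from \eqref{sep} and the bound $\|v_J(t)\|\ge C^{-1}e^{-\beta(t-s)}\|v_J(s)\|$.
\end{proof}

\subsection{Floquet solutions for nonlocal dispersal}

For $\delta>0$ the generator in \eqref{lin} is bounded, so every solution extends to all times.

\begin{proposition}\label{nfloq}
There are $\delta_0,c>0$, depending only on $k_0,l,M$, such that the following holds for $0<\delta<\delta_0$ and every $a$. There are nontrivial solutions $v_1^\delta,\dots,v_J^\delta$ of \eqref{lin} and a space $\mathcal Z$ of solutions such that each solution has a unique decomposition $\sum c_nv_n^\delta+w_\infty$ with $w_\infty\in\mathcal Z$, and:
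\begin{enumerate}
\item Elements of $\mathcal Z$ decay exponentially and are $o(\|v_J^\delta(t)\|)$ as $t\to\infty$. A solution bounded for $t\le0$ has $w_\infty=0$.
\item $\|v_{n+1}^\delta(t)\|/\|v_n^\delta(t)\|$ tends to $0$ as $t\to\infty$ and to $\infty$ as $t\to-\infty$.
\item $|v_n^\delta(t,x_0)|\ge c\|v_n^\delta(t)\|$ for all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eta}, Proposition \ref{floq} and roughness, the sequence $\Phi_\delta(j+1,j)R_n(j)/R_n(j+1)$, $j\in\Z$, has a dichotomy for each $n\le J$. Its unstable projections satisfy $P_n^\delta(j)=P_n(j)+O(\eta(\delta))$. The range of $P_n^\delta$ corresponds to the solutions with $\|w(j)\|/R_n(j)$ bounded as $j\to-\infty$. The kernel corresponds to those for which this ratio is bounded as $j\to\infty$. By Proposition \ref{floq}(3), the ranges increase and the kernels decrease with $n$.

Hence $P_n^\delta-P_{n-1}^\delta$ is a projection, and it has rank one because it is close to $P_n-P_{n-1}$. Let $v_n^\delta$ span its range, and let $\mathcal Z$ correspond to $\ker P_J^\delta$. At integer times, (1) and (2) follow from the dichotomy estimates and $R_J=e^{-\beta t}$. They extend to real times because the generator is bounded.

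After normalization and a choice of sign, $v_n^\delta(j)$ is within $O(\eta(\delta))$ of $v_n(j)$. By \eqref{eta} the same is true on $[j+1,j+2]$. Now Proposition \ref{floq}(4) gives (3).
\end{proof}

For $\delta=0$ and solutions on $t\ge0$, the same decomposition and the same conclusions as $t\to\infty$ follow directly from Proposition \ref{floq}.

\subsection{Proof of Theorem B}

\begin{proof}[Proof of (1)]
Let $u$ be bounded for $t\ge0$, and put $w(t)=u(t+T)-u(t)$. Then $w$ solves \eqref{lin}, where $a$ is a difference quotient of $F$, extended by zero to $t<0$. We show that $\sum_j\|w(jT)\|<\infty$. This is clear if $w\in\mathcal Z$. Otherwise the first nonzero term $c_nv_n^\delta$ dominates as $t\to\infty$, so that
\[
|w(t,x_0)|\ge\tfrac c2\|w(t)\|>0\qquad\text{for large }t .
\]
By continuity, $w(t,x_0)$ eventually has one sign. For large $j_1$ and any $j_2\ge j_1$ we therefore have
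\[
\frac c2\sum_{j=j_1}^{j_2}\|w(jT)\|\le\big|u((j_2+1)T,x_0)-u(j_1T,x_0)\big|\le2\sup_{t\ge0}\|u(t)\| .
\]
Thus $u(jT)$ converges in $X$ to a fixed point of $\Pi_\delta$, which proves the first assertion. If $u$ is bounded for $t\le0$, then $w_\infty=0$ and the last nonzero term dominates as $t\to-\infty$. The same argument applies.
\end{proof}

The forward argument also covers $\delta=0$, that is, equation \eqref{loc} with a Lipschitz reaction.

\begin{proof}[Proof of (2)]
The indices $i^\pm=i(p^\pm)$ are at most $J$, by Proposition \ref{nfloq}(1). Consider \eqref{lin} with any continuous $a$ such that $a-F_u(t,x,p^\pm)\to0$ uniformly as $t\to\pm\infty$. By roughness it has dichotomies on both half-lines. So the space $\mathcal B^-$ of solutions bounded for $t\le0$ has dimension $i^-$, and the space $\mathcal B^+$ of solutions bounded for $t\ge0$ has codimension $i^+$.

If $v_n^\delta$ is the last term of an element of $\mathcal B^-$, then $v_1^\delta,\dots,v_n^\delta\in\mathcal B^-$, by Proposition \ref{nfloq}(2). Likewise, if it is the first term of an element of $\mathcal B^+$, then $v_n^\delta,\dots,v_J^\delta\in\mathcal B^+$. Therefore
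\begin{equation}\label{spaces}
\mathcal B^-=\spn(v_n^\delta:n\le i^-),\qquad\mathcal B^+=\spn(v_n^\delta:n>i^+)\oplus\mathcal Z .
\end{equation}
First take $w(t)=u(t+T)-u(t)$ and $a=\int_0^1F_u(t,x,u+\theta w)\,d\theta$. Then $0\ne w\in\mathcal B^-\cap\mathcal B^+$, so \eqref{spaces} forces $i^->i^+$. Next take $a=F_u(t,x,u)$. The values of $\mathcal B^-$ and $\mathcal B^+$ at $t=0$ are then the tangent spaces of the two manifolds at $u(0)$. By \eqref{spaces} and $i^->i^+$, they span $X$.
\end{proof}

\section{Chaos and Stable Subharmonic Solutions on Long Intervals}

In this section we prove Theorem C. After rescaling $t$ and $x$, which multiplies $\epsilon$ by a constant, we may assume that $D=(-l,l)$ with $l\ge1$ and that the dispersal operator is
\[
Lu=Ku-m(x)u,\qquad Ku(x)=\int_Dk(y-x)u(y)\,dy .
\]
Here $k$ is smooth, even and nonnegative, $\int k=1$ and $\max\operatorname{supp}k=1$. For both boundary conditions, $\frac12\le m\le1$ and $K1\le m$, and $m(x)=1$ for $|x|\le l-1$. Put
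\[
H(\zeta)=\int k(z)e^{\zeta z}\,dz-1 .
\]
For constant $a$, the equation $\p_tw=k*w-w+aw$ on the line has the solutions
\begin{equation}\label{waves}
\text{(I)}\ \ e^{\zeta x+(H(\zeta)+a)t},\qquad\text{(II)}\ \ (x+H'(\zeta)t+z_0)\,e^{\zeta x+(H(\zeta)+a)t},\quad z_0\in\C .
\end{equation}

Here is the idea. Let $\im\zeta>0$. When $\im H'(\zeta)\ne0$, a wave of type (II) vanishes at one point, which we call a \emph{vortex}. Its real part loses two sign changes there if $\im H'(\zeta)>0$, and gains two if $\im H'(\zeta)<0$. For the Laplacian, $H(\zeta)=\zeta^2$ and only the loss is possible. For nonlocal dispersal the gain occurs at certain wave numbers of order one. We reach these from the long waves that a weak reaction can sustain, by varying $\zeta$ slowly as a function of the logarithm of the distance to the vortex. (Changing a wave number over many scales by means of a bounded potential is in the spirit of \cite{KKS,Me}.) The result is an approximate periodic solution whose complex amplitude can be modulated freely. A small feedback then turns the modulated waves into exact solutions of a single equation.

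\subsection{Basic properties}

Let $\mathcal U=\{\zeta:\ \im\zeta>0,\ H(\zeta)\notin(-\infty,-1]\}$.

\begin{lemma}\label{wave}
\begin{enumerate}
\item There is $\zeta_*\in\mathcal U$ with $\im H(\zeta_*)>0$ and $\im H'(\zeta_*)<0$ that can be joined within $\mathcal U$ to $i\xi$ for all small $\xi>0$.
\item For small $\lambda>0$ there is a smooth curve $\zeta:[-1,1]\to\mathcal U$, of size $O(\sqrt\lambda)$, such that
\[
H(\zeta(s))=\lambda(2s^2-1)-i\lambda s,\qquad\re\zeta(1)<\re\zeta(0)=0<\re\zeta(-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is even,
\[
\im H(\mu+i\xi)=2\int_0^1k\sinh(\mu z)\sin(\xi z)\,dz,\qquad
\im H'(\mu+i\xi)=2\int_0^1zk\cosh(\mu z)\sin(\xi z)\,dz .
\]
For $0<\xi\le\pi$, the first integral has the sign of $\mu$. Fix $\mu>0$ so large that it is negative at $\xi=3\pi/2$. This is possible because $k(z)\sinh(\mu z)\,dz$, normalized, concentrates at $z=1$ as $\mu\to\infty$. Let $\xi_1\in(\pi,3\pi/2)$ be the first positive zero of $\im H(\mu+i\xi)$, and let $z_1=\pi/\xi_1$. Then
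\[
\im H'(\mu+i\xi_1)=2\int_0^1k\sinh(\mu z)\big[z\coth(\mu z)-z_1\coth(\mu z_1)\big]\sin(\xi_1z)\,dz<0,
\]
because the bracket has the sign of $z-z_1$ and the sine has the opposite sign. Take $\zeta_*=\mu+i\xi_*$ with $\xi_*$ slightly below $\xi_1$. Join $i\xi$ to $\mu+i\xi$, and then to $\zeta_*$, by segments. On them $\im H>0$, except at $i\xi$, where $H$ is close to $0$. This proves (1).

For (2), write $H(\zeta)=h(\zeta^2)$, where $h$ is entire with real coefficients, $h(0)=0$ and $h'(0)>0$. The prescribed values of $H$ avoid $[0,\infty)$, and so do their images under the local inverse of $h$. Let $\zeta(s)$ be the square root of that image in the upper half-plane. The sign of $\re\zeta$ is that of $\im H$, as noted above.
\end{proof}

Fix such a $\lambda\le\min(1/8,\epsilon/6)$. For $s\in[-1,1]$ choose a smooth path $\Gamma_s:\R\to\mathcal U$ with $\Gamma_s(\rho)=\zeta_*$ for $\rho\le1/4$ and $\Gamma_s(\rho)=\zeta(s)$ for $\rho\ge1/2$. By going through $\zeta(0)$, we can arrange that all these paths lie in one compact subset of $\mathcal U$ and have uniformly bounded derivatives.

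We also fix a smooth function $Z_1:(\R/\Z)\times\R\to\C$ whose only zero is the origin, with
\[
Z_1(t,x)=x+H'(\zeta_*)t\ \text{ near }(0,0),\qquad Z_1=1\ \text{ for }x\le-\tfrac12,\qquad Z_1=e^{-2\pi it}\ \text{ for }x\ge\tfrac12 .
\]
It exists because $\im H'(\zeta_*)<0$. Indeed, $1-e^{2\pi(x-it)}$ vanishes only at the origin, and it has the same winding numbers as the prescribed functions around the origin and at both ends of the cylinder. One can therefore interpolate the logarithms of the quotients.

The next lemma provides the amplitudes.

\begin{lemma}\label{amp}
There is a continuous $A:\R\times\Sigma\to\C$, smooth in its first variable $s$, with $A(s+1,p)=A(s,\sigma p)$ and $|A|+|\p_sA|\le C$, that has the following properties. For $p\ne p'$, the difference $A_{pp'}(s)=A(s,p)-A(s,p')$ never vanishes and $|\p_sA_{pp'}|\le C|A_{pp'}|$. For each $s$, the closure $\Theta(s)$ of $\{A_{pp'}(s)/|A_{pp'}(s)|:p\ne p'\}$ has measure zero in the unit circle.
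\end{lemma}

\begin{proof}
Take a smooth $f:\R\to\C$ with $f(s)=100^s$ for $s\le-1/4$, $f(s)=i\,100^{-s}$ for $s\ge1/4$, and $|f|\ge100^{-1/4}$ in between. Put $A(s,p)=\sum_jp_jf(s-j)$. It suffices to consider $|s|\le1/2$. With $\varepsilon_j=p_j-p_j'\in\{0,\pm1\}$,
\[
A_{pp'}(s)=\varepsilon_0f(s)+100^s\sum_{j\ge1}\varepsilon_j100^{-j}+i\,100^{-s}\sum_{j\ge1}\varepsilon_{-j}100^{-j}.
\]
Let $j_0=\min\{|j|:\varepsilon_j\ne0\}$. Clearly $|A_{pp'}|+|\p_sA_{pp'}|\le C100^{-j_0}$. We also have $|A_{pp'}|\ge C^{-1}100^{-j_0}$. This follows from the real or the imaginary part, unless $j_0=0$ and $|s|\le1/4$, in which case the first term dominates.

For any integer $r\ge1$, the number $100^{j_0}A_{pp'}(s)$ is determined up to $C100^{-r}$ by whether $j_0=0$ and by the digits $\varepsilon_j$ with $j_0\le|j|<j_0+r$. So $\Theta(s)$ is covered by $2\cdot9^r$ arcs of length $C100^{-r}$.
\end{proof}

Note that $\Theta(s)$ is $1$-periodic, and Lipschitz in $s$ for the Hausdorff distance.

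\subsection{An approximate solution}

Let $n$ be a large integer, and put
\[
T=2\pi n/\lambda,\qquad l_1=nT,\qquad l\ge2l_1 .
\]
From now on, constants $C$ are independent of $n,l,p,p'$, and $o(1)$ refers to $n\to\infty$, uniformly in everything else. Let $\mathsf s(x)$ be $x/l_1$ truncated to $[-1,1]$, and put $a_0(x)=\lambda(1-2\mathsf s(x)^2)$. Then $|a_0|\le\lambda$, $a_0(x)=-\lambda$ for $|x|\ge l_1$, and
\begin{equation}\label{disp}
H(\zeta(\mathsf s(x)))+a_0(x)=-i\lambda\,\mathsf s(x).
\end{equation}

We place vortices at the points of $T\Z\times\{x_j\}$, where $x_j=(j+\frac12)T$ and $-n\le j<n$. Write $\zeta_j=\zeta(\mathsf s(x_j))$. For $|t|\le T/2$ define
\[
\gamma_j(t,y)=\Gamma_{\mathsf s(x_j)}\Big(\frac{\log\sqrt{t^2+y^2}}{\log T}\Big),\qquad
Q_j(t,y)=(\gamma_j-\zeta_j)y+(H(\gamma_j)-H(\zeta_j))t .
\]
The function $Q_j$ is smooth and vanishes for $t^2+y^2\ge T$. Extend $\gamma_j$ and $Q_j$ to be $T$-periodic in $t$. On $\R^2$ set
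\begin{gather*}
Z=\prod_jZ_1\Big(\frac tT,\frac{x-x_j}T\Big),\qquad
S=i\lambda t+\int_0^x\zeta(\mathsf s(y))\,dy+\sum_jQ_j(t,x-x_j),\\
\Psi=Ze^S,\qquad E_0=(|Z|^2+T^{-2})^{1/2}e^{\re S}.
\end{gather*}
Both $\Psi$ and $E_0$ are $C^1$ and $T$-periodic in $t$. For $\pm x\ge l_1$, $\Psi$ is a constant multiple of $e^{\mp i\lambda t+\zeta(\pm1)x}$. By \eqref{disp} this is a wave of type (I), and it decays as $|x|$ increases. Let $E=E_0$ for $|x|\le l_1$. For $\pm x\ge l_1$, let $E$ be the constant $E_0(t,\pm l_1)$. Then $|\Psi|\le E_0\le E$.

\begin{lemma}\label{limit}
We have $|\nabla\Psi|+|\nabla E_0|\le CE_0$. Given points $(t_n,y_n)\in\R^2$ with $n\to\infty$, there is a subsequence along which $a_0(y_n)\to a$ and
\[
\Psi(t_n+\cdot,\,y_n+\cdot)/E_0(t_n,y_n)\to\Psi_\infty\qquad\text{in }C^1_{\rm loc}(\R^2).
\]
The limit is a nonzero multiple of a wave \eqref{waves}, either of type (I) with $\zeta\in\mathcal U$, or of type (II) with $\zeta=\zeta_*$. In the first case, $\p_t\log E_0(t_n+\cdot,y_n+\cdot)\to\re H(\zeta)+a$ locally uniformly. Moreover,
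\begin{equation}\label{res}
|\p_t\Psi-L\Psi-a_0\Psi|\le o(1)E\qquad\text{on }\R\times\bar D .
\end{equation}
\end{lemma}

\begin{proof}
In the region $|x|\ge l_1$ the function $\Psi$ is the explicit wave above. In the strip $|x-x_j|\le T/2$, the $j+n$ factors of $Z$ to the left contribute $e^{-i\lambda(j+n)t/n}$, and those to the right equal $1$. So $\Psi=Z_1(t/T,(x-x_j)/T)\,e^{\tilde S}$ with $\tilde S=S-i\lambda(j+n)t/n$.

Let $r$ be the distance to the nearest vortex. Then $|\nabla\gamma_j|\le C/(r\log T)$, and $\gamma_j=\zeta_*$ for $r\le T^{1/4}$. Using \eqref{disp} at $x_j$, we obtain
\[
\p_x\tilde S=\gamma_j+O(1/\log T),\qquad\p_t\tilde S=H(\gamma_j)+a_0(x_j)+O(1/\log T).
\]
The factor $Z_1(t/T,(x-x_j)/T)$ has modulus at least $r/(CT)$ and gradient at most $C/T$. The gradient bounds follow.

If $r\to\infty$ at the chosen points, the logarithmic gradient of this factor tends to zero, $E_0/|\Psi|\to1$, and $\gamma_j$ is locally constant in the limit. The limit is then of type (I), and $\p_t\log E_0$ behaves as stated. If $r$ stays bounded, then near the chosen points $\gamma_j=\zeta_*$, and $T$ times the factor is a translate of $x+H'(\zeta_*)t$. The limit is then of type (II).

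Every limit solves $\p_t\Psi_\infty=k*\Psi_\infty-\Psi_\infty+a\Psi_\infty$. Since the points were arbitrary, $|\p_t\Psi-k*\Psi+\Psi-a_0\Psi|\le o(1)E_0$ on $\R^2$. Finally, $L\Psi$ differs from $k*\Psi-\Psi$ only for $|x|\ge l-1$, and $|\Psi|\le Ce^{-l_1/C}E$ for $|x|\ge l-2$. This proves \eqref{res}.
\end{proof}

\subsection{Exact solutions}

The functions $w^p=\re\big(A(t/T,p)\Psi\big)$, $p\in\Sigma$, are approximate solutions of $\p_tw=Lw+a_0w$. A reaction term can act on them separately only where their values are separated. Their separation is measured by
\[
d(t,x)=\min_{\theta\in\Theta(t/T)}\frac{|\re(\theta\Psi(t,x))|}{E(t,x)},\qquad\text{which gives}\qquad|w^p-w^{p'}|\ge d\,|A_{pp'}(t/T)|\,E .
\]
The function $d$ is $T$-periodic and has Lipschitz constant at most $C$. For parameters $c,\kappa>0$ put
\[
\chi=\min\{1,(d/c-1)_+\},\qquad b=m-a_0+\p_t\log E .
\]
Thus $\chi=0$ where $d\le c$, and $\chi=1$ where $d\ge2c$. Also $|b|\le C$.

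\begin{lemma}\label{thin}
\begin{enumerate}
\item Let $\vartheta(c,n)$ be the supremum, over $t\in\R$ and $|x|\le l_1+2$, of the measure of $\{y:|y-x|\le1,\ d(t,y)\le3c\}$. Then $\vartheta(c,n)\to0$ as $c\to0$ and $n\to\infty$.
\item There is $\beta_0>0$ such that $\int_t^{t+1}(b+\kappa\chi)(s,x)\,ds\ge\beta_0$ on $\R\times\bar D$ whenever $c$ is small and $\kappa,n$ are large.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence with $n\to\infty$, $c\to0$, $\kappa\to\infty$, and points $(t_n,y_n)$ with $|y_n|\le l_1+2$. Pass to a subsequence as in Lemma \ref{limit}, along which also $\Theta(t_n/T)\to\Theta(s_\infty)$ and $d(t_n+\cdot,y_n+\cdot)\to d_\infty$ locally uniformly. Near these points $E$ and $E_0$ are comparable. So $d_\infty$ vanishes exactly where $\re(\theta\Psi_\infty)=0$ for some $\theta\in\Theta(s_\infty)$.

On the line $t=0$, the function $\Psi_\infty$ has at most one zero. Away from it, $\arg\Psi_\infty$ is real analytic, and its derivative tends to $\im\zeta>0$ at infinity. Hence it has only isolated critical points, and preimages of null sets are null. By Lemma \ref{amp}, $d_\infty>0$ almost everywhere on this line. This proves (1).

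For $|x|\ge l_1$ we have $b=m+\lambda$, so (2) holds there. It remains to show that the integrals at points $(t_n,y_n)$ with $|y_n|\le l_1$ cannot have a nonpositive limit. If $\im H(\zeta)\ne0$, the preceding argument applies to the line $x=0$. Then $\chi=1$ on a fixed subinterval along the tail of the sequence, and the integrals tend to infinity. If $\im H(\zeta)=0$, the limit is of type (I), since $\im H(\zeta_*)>0$. Then $b\to1+H(\zeta)$, which is positive because $\zeta\in\mathcal U$. This proves (2).
\end{proof}

Write $K_Ey=E^{-1}K(Ey)$. Its kernel is bounded by $C$ and is supported where the two points are at distance at most $1$.

\begin{proposition}\label{solve}
One can fix $c$ and $\kappa$ so that the following holds for all large $n$ and all $l\ge2l_1$. We have $\|k\|_\infty\vartheta(c,n)\le1/16$, and for every bounded continuous $\varrho$ on $\R\times\bar D$ the equation
\begin{equation}\label{yeq}
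\p_ty+(b+\kappa\chi)y-K_Ey=\varrho
\end{equation}
has a unique bounded continuous solution, with $\sup|y|\le C\sup|\varrho|$.
\end{proposition}

\begin{proof}
In this proof $C$ is also independent of $c$ and $\kappa$. Put
\[
G\varrho(t,x)=\int_{-\infty}^t\exp\Big(-\int_s^t(b+\kappa\chi)(\tau,x)\,d\tau\Big)\varrho(s,x)\,ds .
\]
By Lemma \ref{thin}(2), the exponential is at most $Ce^{-\beta_0(t-s)}$. So $G$ is positive and $G1\le C$. Equation \eqref{yeq} is equivalent to $y=\mathcal Ny+G\varrho$, where $\mathcal N=GK_E$ is positive and bounded by $C$. It suffices to bound $\mathcal N^21$ by a fixed number less than $1$.

For $|x|\ge l_1+1$ we have $K_E1=K1\le m$ and $b=m+\lambda$, so $\mathcal N1\le(1+\lambda)^{-1}$. Hence $\mathcal N^21\le(1+\lambda)^{-2}$ for $|x|\ge l_1+2$.

If $d(t,x')\ge3c$, then $\chi(s,x')=1$ for $t-c/C\le s\le t$. Therefore $G1(t,x')\le\varepsilon(c,\kappa)$, where $\varepsilon(c,\kappa)\to0$ as $\kappa\to\infty$ for fixed $c$. For $|x|\le l_1+2$ it follows that $K_EG1\le C(\vartheta(c,n)+\varepsilon(c,\kappa))$. Since $K_E1\le C$ and $G$ acts at fixed $x$,
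\[
\mathcal N^21\le C\,GK_EG1\le C\big(\vartheta(c,n)+\varepsilon(c,\kappa)\big)\qquad\text{for }|x|\le l_1+2 .
\]
Choose $c$ small and then $\kappa$ large. For all large $n$ the right side is at most $1/2$, and the stated bound on $\vartheta$ holds.
\end{proof}

Fix these $c$ and $\kappa$, and let $\mathcal G=\{(t,x)\in\R\times\bar D:d(t,x)\ge c\}$. This set contains the support of $\chi$. By Lemma \ref{thin}(1), it meets the line $t=0$ for our choice of $c$, decreased beforehand if necessary.

\begin{proposition}\label{exact}
For all large $n$ and all $l\ge2l_1$ there are bounded functions $u^p,v^p$, continuous in $(t,x,p)$, with $u^p(t+T)=u^{\sigma p}(t)$ and $v^p(t+T)=v^{\sigma p}(t)$, such that
\begin{equation}\label{ueq}
\p_tu^p=Lu^p+a_0u^p-\kappa\chi v^p\qquad\text{on }\R\times\bar D,
\end{equation}
and, for $p\ne p'$,
\begin{equation}\label{lip}
u^p\ne u^{p'}\quad\text{and}\quad\kappa|v^p-v^{p'}|\le\lambda|u^p-u^{p'}|\qquad\text{on }\mathcal G .
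\end{equation}
\end{proposition}

\begin{proof}
Let $r^p=\p_tw^p-Lw^p-a_0w^p$. By \eqref{res} and Lemma \ref{amp},
\[
|r^p|\le o(1)E,\qquad|r^p-r^{p'}|\le o(1)|A_{pp'}(t/T)|\,E .
\]
Let $v^p=Ey$, where $y$ solves \eqref{yeq} with $\varrho=-r^p/E$. Then $\p_tv^p-Lv^p-a_0v^p+\kappa\chi v^p=-r^p$, so $u^p=w^p+v^p$ satisfies \eqref{ueq}. The shift relations follow from uniqueness, since the coefficients are $T$-periodic.

Now substitute $v^p-v^{p'}=|A_{pp'}(t/T)|\,E\tilde y$ in the equation for the difference. This gives \eqref{yeq} for $\tilde y$, with right side $o(1)$ and with $b$ replaced by $b+\p_t\log|A_{pp'}(t/T)|=b+O(1/T)$. By Proposition \ref{solve} and a Neumann series, that equation has a bounded solution of size $o(1)$. Multiplying it by the bounded function $|A_{pp'}(t/T)|$ and using uniqueness in \eqref{yeq}, we see that it is $\tilde y$. Thus
\[
|v^p-v^{p'}|\le o(1)|A_{pp'}(t/T)|\,E .
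\]
This gives continuity in $p$. On $\mathcal G$ we have $|w^p-w^{p'}|\ge c|A_{pp'}(t/T)|\,E$, and \eqref{lip} follows for large $n$.
\end{proof}

\subsection{Proof of Theorem C}

Fix $n$ so large that Proposition \ref{exact} applies. This determines $T$ and $l_0=4l_1$. Given $l\ge2l_1$, let $g$ be a smooth odd function with $0\le g'\le3\lambda$ that vanishes on a neighborhood of the ranges of all the $u^p$ and has $g'=3\lambda$ near infinity.

\begin{proof}[Proof of (1)]
Define
\[
F(t,x,u)=a_0(x)u+\chi(t,x)\min_{p\in\Sigma}\big\{-\kappa v^p(t,x)+\lambda|u-u^p(t,x)|\big\}-g(u).
\]
This function is continuous because $\Sigma$ is compact, and $T$-periodic because of the shift relations. It is dissipative, and its Lipschitz constant in $u$ is at most $5\lambda\le\epsilon$. By \eqref{lip}, on $\mathcal G$ the minimum at $u=u^p(t,x)$ equals $-\kappa v^p(t,x)$. Off $\mathcal G$ we have $\chi=0$. So by \eqref{ueq} every $u^p$ solves \eqref{non}.

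The map $p\mapsto u^p(0)$ from $\Sigma$ to $X$ is continuous. It is injective by \eqref{lip}, since $\mathcal G$ meets the line $t=0$. It is thus a homeomorphism onto a compact set, and $\Pi_\delta u^p(0)=u^{\sigma p}(0)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\Sigma'\subset\Sigma$ consist of one periodic orbit of each minimal period $1,\dots,q$. On $\mathcal G$, which is compact modulo $T$, the finitely many values $u^p(t,x)$, $p\in\Sigma'$, are uniformly separated. For small $\rho>0$ and $(t,x)\in\mathcal G$, let $h(t,x,\cdot)$ be the continuous function that equals
\[
-\kappa v^p(t,x)-2\lambda(u-u^p(t,x))\qquad\text{for }|u-u^p(t,x)|\le\rho,\quad p\in\Sigma',
\]
is affine between consecutive such intervals, and is constant on the two outer half-lines. By \eqref{lip}, its slopes are at most $2\lambda$ in modulus if $\rho$ is small. Convolve $h$ in $u$ with an even mollifier supported in $(-\rho/2,\rho/2)$. This does not change $h$ or $h_u$ at the points $u^p$. Put
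\[
F=a_0u+\chi h-g(u),
\]
with $\chi h=0$ off $\mathcal G$. Then $F$ is $T$-periodic and dissipative, $F$ and $F_u$ are continuous, and $|F_u|\le6\lambda\le\epsilon$. Each $u^p$ with $p\in\Sigma'$ solves \eqref{non}, and $u^p(0)$ has the same minimal period as $p$.

The linearization at $u^p$ is $\p_tw=Lw+\tilde aw$, where
\[
\tilde a=a_0-2\lambda\chi\le-\lambda+2\lambda{\bf 1}_\Omega,\qquad\Omega=\{(t,x):|x|\le l_1,\ d(t,x)\le2c\}.
\]
By Proposition \ref{solve}, $K{\bf 1}_\Omega\le1/16$. Put
\[
W(t,x)=\int_{-\infty}^te^{-(t-s)/2}{\bf 1}_\Omega(s,x)\,ds,\qquad V=1+4\lambda W .
\]
Then $1\le V\le2$, $KW\le1/8$ and $\p_tW+W/2={\bf 1}_\Omega$. Since $m\ge1/2$ and $L1\le0$,
\[
\p_tV-LV-\tilde aV\ge4\lambda\big({\bf 1}_\Omega-\tfrac18\big)+\lambda V-4\lambda{\bf 1}_\Omega\ge\tfrac\lambda2V .
\]
By comparison, $\|w(t)\|\le2e^{-\lambda t/2}\|w(0)\|$ for $t\ge0$. So each $u^p(0)$ is a hyperbolic, exponentially stable periodic point.

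Finally, extend $F$ beyond $\bar D$ by its boundary values and mollify it in $(t,x)$. This preserves periodicity, dissipativity and the bound on $F_u$, and it changes $\Pi_\delta$ arbitrarily little in $C^1$ on bounded sets. The finitely many stable periodic points persist, with the same minimal periods.
\end{proof}

In both cases $F$ is dissipative and globally Lipschitz. All solutions of \eqref{loc} are therefore bounded for $t\ge0$, and they converge to $T$-periodic solutions by the case $\delta=0$ of Section 3.3. This completes the proof of Theorem C.

\end{document}
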